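# Large initial temperatures in the Navier–Stokes–Allen–Cahn model of thermocapillary flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wu and Xu constructed global weak solutions of a diffuse-interface model with Marangoni effect when the initial temperature is small in $L^\infty$. We enlarge their threshold from order $\nu^{1/2}$ to order $\nu^{1/3}$ for small viscosity $\nu$. In their solution class, we allow temperatures of arbitrary amplitude in three regimes: large thermal diffusivity, small $L^2$ norm of the temperature, and a small amount of the second phase. In three dimensions we remove all smallness assumptions for finite-energy solutions that belong to their class after an arbitrarily short time. We also answer their question on weak–strong uniqueness, for temperatures of any size.

## 1. Introduction

### 1.1 The problem

Let $\Omega\subset\mathbb R^n$, $n=2,3$, be a smooth bounded domain. Consider

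$$u_t+u\cdot\nabla u+\nabla\pi=\operatorname{div}(2\nu(\theta)Du-S)+\theta g,\qquad \operatorname{div}u=0,\tag{1}$$

$$\phi_t+u\cdot\nabla\phi=\gamma(\Delta\phi-F'(\phi)),\tag{2}$$

$$\theta_t+u\cdot\nabla\theta=\operatorname{div}(\kappa(\theta)\nabla\theta),\tag{3}$$

with $(u,\phi,\theta)=(0,-1,0)$ on $\partial\Omega$. Here $Du$ is the symmetric gradient, $g\in\mathbb R^n$, $\gamma>0$, and

$$S=\lambda(\theta)\nabla\phi\otimes\nabla\phi,\qquad F(s)=\frac{(s^2-1)^2}{4\varepsilon^2}.$$

The functions $\nu>0$, $\kappa>0$ and $\lambda$ are smooth, and $\lambda(0)>0$. The *Wu–Xu model* has constant $\nu$, constant $\kappa=k$, and $\lambda(\theta)=\lambda_0(a-b\theta)$.

Write $\|\cdot\|_r$ for the $L^r(\Omega)$ norm and $\|\cdot\|=\|\cdot\|_2$. Let $H,V$ be the usual solenoidal subspaces of $L^2,H_0^1$. For a space $B$, abbreviate $L^r(0,T;B)$ to $L^rB$ and $C([0,T];B)$ to $CB$. The data always satisfy

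$$u_0\in H,\qquad \phi_0+1\in H^1_0,\qquad |\phi_0|\le1,\qquad\theta_0\in L^\infty .$$

Let $I$ be a compact interval containing $0$ and the range of $\theta_0$. Denote by $\nu_*,\kappa_*,\lambda_*$ the minima of the coefficients on $I$.

A *weak solution* is a distributional solution that is weakly continuous in $L^2$, attains the data, and satisfies $|\phi|\le1$, $\theta\in I$, and

$$u\in L^\infty H\cap L^2V,\qquad \phi+1\in L^\infty H_0^1\cap L^2H^2,\qquad\theta\in L^2H_0^1.$$

If $\theta_0\in H_0^1$, we also require $\theta\in L^\infty H_0^1\cap L^2H^2$. The solution is *global* if this holds for all $T$, with the $L^\infty$-in-time bounds independent of $T$. For $\theta_0\in H_0^1$ this is the class of [1, Theorem 2.1].

### 1.2 Previous results

For their model and $\theta_0\in H_0^1\cap L^\infty$, Wu and Xu [1] proved that a global weak solution exists if

$$|b|\,\|\theta_0\|_\infty\le\frac1{4C_1^2}\sqrt{\frac{a\gamma\nu}{2\lambda_0}}.\tag{4}$$

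Here $C_1$ is the constant in $\|\nabla\phi\|_4\le C_1(\|\Delta\phi\|^{1/2}\|\phi\|_\infty^{1/2}+\|\phi\|_\infty)$. At the end of their Section 3 they asked whether weak–strong uniqueness holds in three dimensions. For the isothermal system see [6].

Wu [2] allowed variable $\nu$ and $\kappa$. He obtained local strong solutions for $n=2,3$, and global solutions for $n=2$, again for small $\|\theta_0\|_\infty$. Lopes and Planas studied variants of the model; in [3] they obtained local weak solutions in two dimensions.

Large-data global weak solutions are known for different models. Chen and Wu [4] treat the Cahn–Hilliard version, whose phase equation has fourth-order dissipation. Abels, Marveggio and Poiatti [5] treat a thermodynamically consistent system. For (1)–(3) with nonconstant $\lambda$, I know of no global existence theorem without a restriction of the type (4).

### 1.3 New results

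Let $K_\Omega$ be the infimum of all $K$ such that $\|\nabla\phi\|_4^2\le K\|\Delta\phi\|+C_K$ whenever $\phi+1\in H^2\cap H_0^1$ and $|\phi|\le1$. Then $K_\Omega\le C_1^2$, and Lemma 1 gives $K_\Omega\le8$ for every $\Omega$.

**Theorem 1 (larger threshold).** A global weak solution exists in each of the following cases.

**(a)** $K_\Omega\max_I|\lambda-m|<2\sqrt{m\gamma\nu_*}$ for some constant $m>0$.

**(b)** The model is that of Wu and Xu, $\theta_0\in H_0^1$, $\lambda_*>0$, and $\delta=\max_I|\lambda-\lambda(0)|$ satisfies

$$\nu\ge C_0\Gamma,\qquad \Gamma:=\frac{k\delta^3}{\gamma^2\lambda_*^2}+\frac{(k+\gamma)^4\delta^4}{k^2\gamma^3\lambda_*^3},$$

where $C_0$ is an absolute constant.

Part (a) with $m=a\lambda_0$ contains (4). It also covers variable coefficients in three dimensions and merely bounded $\theta_0$. As $\nu\to0$ with the other coefficients fixed, part (b) allows $\|\theta_0\|_\infty\le c\nu^{1/3}$, whereas (4) allows $c\nu^{1/2}$.

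**Theorem 2 (arbitrary amplitude).** Fix $I$, of any size.

**(a)** Suppose $n=2$ or $\phi_0\in C(\overline\Omega)$. There are $T_0,c>0$, depending on $u_0,\phi_0,I$ but not on $\kappa$ or $\theta_0$, such that a weak solution exists on $[0,T_0]$. A global one exists if
$$\|\theta_0\|\le c\,\kappa_*^{n/4}.$$

**(b)** Suppose $\kappa\equiv k$, $\lambda_*>0$, and $\theta_0\in C(\overline\Omega)$ vanishes on $\partial\Omega$. Let $M\ge1+\|u_0\|+\|\nabla\phi_0\|$. Then a local weak solution exists. A global one exists if
$$k\ge CM\qquad\text{or}\qquad\|\phi_0+1\|\le c .$$
Here $C$ is independent of $k,M,u_0,\phi_0$, and $c>0$ depends on $(u_0,\phi_0)$ only through $M$.

In part (a), $\lambda$ may change sign on $I$.

**Theorem 3 (no smallness).** Let $n=3$, let $\nu$ and $\kappa=k$ be constant, and let $\theta_0\in H_0^1\cap L^\infty$ be arbitrary. For every $\tau>0$ there is a distributional solution on $[0,\infty)$ with the given data such that

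- on $[0,\tau]$, $(u,\phi+1,\theta)\in C(H\times H_0^1\times H_0^1)$, $u\in L^2W_0^{1,32/31}$, $|\phi|\le1$ and $\theta\in I$;
- on $[\tau,\infty)$, it is a global weak solution.

In particular, it is bounded in $H\times H^1\times H^1$ for all time.

**Theorem 4 (weak–strong uniqueness).** Let $\nu$ and $\kappa$ be constant. Let $(U,\Phi,\Theta)$ be a strong solution on $[0,T]$, that is, a weak solution with $U\in L^\infty V\cap L^2H^2$ and $\Phi,\Theta\in L^\infty H^2\cap L^2H^3$. Let $(u,\phi,\theta)$ be a weak solution on $[0,T]$ with the same data. Suppose that either

**(G)** it is one of the solutions constructed for Theorems 1 and 2, or

**(L)** it satisfies, for a.e. $t$, Leray's inequality
$$\tfrac12\|u(t)\|^2+\nu\int_0^t\|\nabla u\|^2\le\tfrac12\|u_0\|^2+\int_0^t\!\!\int_\Omega(S:\nabla u+\theta g\cdot u).$$

Then the two solutions coincide. No smallness is assumed.

**What is not proved.** Theorem 3 uses convex integration. On $[0,\tau]$ it asserts neither an energy inequality nor square integrability of $\nabla u,\nabla^2\phi,\nabla^2\theta$, so Theorem 4 does not apply to it. Global existence in the full weak class, for all data and all coefficients, remains open.

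## 2. Tools

A *drift* is a solenoidal vector field vanishing on $\partial\Omega$.

**Lemma 1.** For $z\in H^2\cap H_0^1$ we have $\|\nabla z\|_4^2\le C_\Omega\|z\|_\infty\|\Delta z\|$. Moreover, there is $c_\Omega$ such that, if $|z|\le2$ and $[z]:=\|\Delta z\|+c_\Omega$, then

$$\|\nabla^2z\|\le\tfrac32[z],\qquad\|\nabla z\|_4^2\le4\|z\|_\infty[z],\qquad\int_{\partial\Omega}|\nabla z|^3\le37[z]^2.$$

*Proof.* Integrating by parts in $\int|\nabla z|^2\nabla z\cdot\nabla z$ gives
$$\|\nabla z\|_4^2\le\|z\|_\infty(\|\Delta z\|+2\|\nabla^2z\|).$$
Elliptic regularity gives the first claim. The standard boundary identity for Dirichlet functions and the trace inequality give
$$\|\nabla^2z\|^2-\|\Delta z\|^2\le C\int_{\partial\Omega}|\nabla z|^2\le\tfrac12\|\nabla^2z\|^2+C\|z\|^2.$$
This proves the next two claims.

Finally, extend the unit normal to a smooth field of length at most $1$. The divergence theorem gives
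$$\int_{\partial\Omega}|\nabla z|^3\le3\|\nabla z\|_4^2\|\nabla^2z\|+C\|\nabla z\|_4^3\le36[z]^2+C[z]^{3/2}.$$
Enlarge $c_\Omega$ to conclude. ∎

Let $v$ be a smooth drift and $d=d(x,t)\ge d_*>0$. If $z_t+v\cdot\nabla z=d\Delta z+f$ and $z|_{\partial\Omega}=0$, testing with $-\Delta z$ gives

$$\tfrac12\tfrac d{dt}\|\nabla z\|^2+d_*\|\Delta z\|^2\le\|\nabla v\|\,\|\nabla z\|_4^2+\|f\|\,\|\Delta z\|.\tag{5}$$

The next estimate goes back to Nash [7]. Its constant does not depend on the drift, which is essential below.

**Lemma 2.** Let $v$ be a smooth drift and let $d\ge d_*>0$ be smooth. The Dirichlet solution operator $P(t,s)$ of $z_t+v\cdot\nabla z=\operatorname{div}(d\nabla z)$ preserves positivity, contracts every $L^r$, and satisfies

$$\|P(t,s)\|_{L^1\to L^2}+\|P(t,s)\|_{L^2\to L^\infty}\le C_n(d_*(t-s))^{-n/4}.\tag{6}$$

*Proof.* The first two properties are standard. For $f=|z|^r$, $r\ge1$, the norm $\|f\|_1$ is nonincreasing and $\frac d{dt}\|f\|^2\le-2d_*\|\nabla f\|^2$. Nash's inequality $\|f\|^{2+4/n}\le C\|\nabla f\|^2\|f\|_1^{4/n}$ therefore yields
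$$\|z(t)\|_{2r}^r\le C(d_*(t-s))^{-n/4}\|z(s)\|_r^r.$$
Take $r=1$ for the first bound. For the second, iterate with $r=2^i$ on consecutive intervals of length $2^{-i}(t-s)$, $i\ge1$. ∎

Suppose $\phi$ solves (2) with a smooth drift $v$, $|\phi|\le1$, and $\psi+1\in C_c^\infty(\Omega)$ is independent of time. Then $\phi-\psi$ solves the equation of Lemma 2, with $d=\gamma$ and source $\gamma\Delta\psi-\gamma F'(\phi)-v\cdot\nabla\psi$. Since $n/4<1$, Duhamel's formula gives

$$\|\phi(t)-\psi-P(t,s)(\phi(s)-\psi)\|_\infty\le C_\psi\Big(1+\sup_{[s,t]}\|v\|\Big)(t-s)^{1-n/4}.\tag{7}$$

**Smooth data.** Cut off and mollify $\phi_0+1$ and $\theta_0$ to obtain $\phi_{0j}+1,\theta_{0j}\in C_c^\infty(\Omega)$. These take values in $[0,2]$ and $I$, and their $L^2$ norms are no larger than the original ones. They converge in $L^2$. They also converge in $H^1$ if the limit is in $H_0^1$, and uniformly if the limit is continuous and vanishes on $\partial\Omega$.

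**Lemma 3.** For $v\in L^2V$, equation (2) with drift $v$ has a unique solution with $|\phi|\le1$ and $\phi+1\in L^2H_0^1$. It is the limit in $CL^2$ of the solutions with data $\phi_{0j}$ and smooth drifts $v_j\to v$ in $L^2V$. Moreover,
$$\|\nabla\phi(t)\|^2+\gamma\int_0^t\|\Delta\phi\|^2\le\|\nabla\phi_0\|^2+C\int_0^t(1+\|\nabla v\|^2).$$
The analogous statement holds for (3) if $\kappa$ is constant and $\theta_0\in H_0^1$.

*Proof.* Such solutions have time derivative in $L^2H^{-1}$. The difference $z$ of two of them, with drifts $v$ and $v'$, therefore satisfies
$$\tfrac12\tfrac d{dt}\|z\|^2+\gamma\|\nabla z\|^2\le\|v-v'\|\|\nabla z\|+C\|z\|^2.$$
This gives uniqueness and convergence. The estimate follows from (5), Lemma 1 and lower semicontinuity. ∎

**Approximate solutions.** We use the semi-Galerkin scheme of [1, 2]. Let $\Pi_j$ be the projection onto the span $V_j$ of the first $j$ Stokes eigenfunctions. Project (1) onto $V_j$, keep (2) and (3), and take the data $(\Pi_ju_0,\phi_{0j},\theta_{0j})$.

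This problem has a smooth solution on $[0,j]$ without any smallness. Indeed, for every prescribed drift the maximum principle gives $|\phi|\le1$ and $\theta\in I$. Testing (2) with $\phi+1$ gives $\int_0^T\|\nabla\phi\|^2\le C(T)$. The projected velocity equation gives $\frac d{dt}\|u\|\le C_j(1+\|\nabla\phi\|^2)$. Thus the resulting velocity is bounded independently of the prescribed drift, and the usual Schauder argument applies. The data satisfy the compatibility conditions of all orders.

Until the end of Section 4 we work with these solutions for large $j$ and omit the index. Constants are independent of $j$. Put
$$X=\|\nabla u\|,\qquad Y=\|\Delta\phi\|.$$
By Lemma 1, $\|\nabla\phi\|_4^2\le8Y+C$.

**Lemma 4.** If $\sup_{[0,T]}(\|u\|+\|\nabla\phi\|)+\int_0^T(X^2+Y^2)\le C$, then a subsequence converges to a weak solution on $[0,T]$, with $\phi$ converging in $CL^2$. If this bound holds uniformly on all unit time intervals, a global weak solution results.

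*Proof.* The temperatures are bounded in $L^2H_0^1$. Also $S$ is bounded in $L^2L^2$, $u_t$ in $L^{4/3}V'$, and $\phi_t,\theta_t$ in $L^2H^{-1}$. By the Aubin–Lions–Simon lemma, along a subsequence $u,\theta,\nabla\phi$ converge strongly in $L^2L^2$ and $\phi$ converges in $CL^2$. This suffices to pass to the limit.

If $\theta_0\in H_0^1$, set $\vartheta=\int_0^\theta\kappa$, as in [2]. Then $\vartheta_t+u\cdot\nabla\vartheta=\kappa(\theta)\Delta\vartheta$. By (5) and Lemma 1,
$$\tfrac d{dt}\|\nabla\vartheta\|^2+\kappa_*\|\Delta\vartheta\|^2\le CX^2.$$
Together with $\kappa\Delta\theta=\Delta\vartheta-\kappa'|\nabla\theta|^2$, this gives the remaining bounds. ∎

## 3. Proof of Theorem 1

For a smooth weight $m(x,t)>0$, let
$$E_m=\tfrac12\|u\|^2+\tfrac12\int m|\nabla\phi|^2.$$
Write $D_t=\partial_t+u\cdot\nabla$ and $h=-\gamma F'(\phi)$, which is bounded. We have $D_t\partial_i\phi=\partial_iD_t\phi-\partial_iu\cdot\nabla\phi$, and $D_t\phi=\gamma\Delta\phi+h$ vanishes on $\partial\Omega$. Integrating by parts and adding the kinetic energy identity gives

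$$\begin{aligned}E_m'+\int2\nu|Du|^2+\gamma\int m|\Delta\phi|^2={}&\int(\lambda(\theta)-m)\nabla\phi\otimes\nabla\phi:\nabla u+\tfrac12\int D_tm\,|\nabla\phi|^2\\&-\int(\gamma\Delta\phi+h)\nabla m\cdot\nabla\phi-\int mh\Delta\phi+\int\theta g\cdot u.\end{aligned}\tag{8}$$

Recall that $2\|Du\|^2=X^2$.

**Lemma 5.** Let $m>0$ be constant. Suppose that on a time interval
$$\|\lambda(\theta)-m\|_\infty\le\ell,\qquad\|\nabla\phi\|_4^2\le KY+C,\qquad \ell K<2\sqrt{m\gamma\nu_*}.$$
Then on that interval, with constants independent of $\kappa$,
$$E_m'+c(X^2+Y^2)\le C.\tag{9}$$

*Proof.* The right side of (8) is at most $\ell KXY+C(X+Y)$. The form $\nu_*X^2+m\gamma Y^2-\ell KXY$ is positive definite. ∎

Since $E_m\le C(X^2+Y^2)$, inequality (9) gives the bounds of Lemma 4 uniformly in time. This proves **part (a)**.

For **part (b)** we may assume $\delta>0$. Take $m=\lambda(\theta)$, so that the first term on the right of (8) vanishes. Write $m=\lambda(0)+\delta\zeta$. Since $\lambda$ is affine,
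$$D_t\zeta=k\Delta\zeta,\qquad|\zeta|\le1,\qquad\zeta|_{\partial\Omega}=0.$$
Put $Z=\|\Delta\zeta\|$, $\tilde Z=[\zeta]$ and $\tilde Y=[\phi+1]$. Up to terms bounded by $C(1+X+Y+Z)$, the right side of (8) equals

$$\frac{k\delta}2\int_{\partial\Omega}\partial_n\zeta\,|\nabla\phi|^2-k\delta\int\nabla^2\phi(\nabla\zeta,\nabla\phi)-\gamma\delta\int\Delta\phi\,\nabla\zeta\cdot\nabla\phi .$$

By Hölder's inequality, Lemma 1 and Young's inequality, this is at most

$$A\delta\Big(k\tilde Z^{2/3}\tilde Y^{4/3}+(k+\gamma)\tilde Z^{1/2}\tilde Y^{3/2}\Big)\le\frac{\gamma\lambda_*}4\tilde Y^2+A'k^2\Gamma\tilde Z^2,$$

with absolute constants $A,A'$. Hence
$$E_m'+\nu X^2+\tfrac12\gamma\lambda_*Y^2\le2A'k^2\Gamma Z^2+C(1+X+Y+Z).$$
On the other hand, (5) and Lemma 1 give
$$\tfrac d{dt}\|\nabla\zeta\|^2+kZ^2\le\frac{16}kX^2+CX.$$
Multiply the last inequality by $\nu k/32$ and add. If $\nu\ge128A'\Gamma$, we obtain
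$$\frac d{dt}\Big(E_m+\frac{\nu k}{32}\|\nabla\zeta\|^2\Big)+c(X^2+Y^2+Z^2)\le C.$$
The dissipation again controls the energy, and Lemma 4 applies. ∎

## 4. Proof of Theorem 2

Fix $\theta_*>0$ such that
$$8|\lambda(s)-\lambda(0)|\le\sqrt{\lambda(0)\gamma\nu_*}\qquad\text{for }s\in I,\ |s|\le\theta_*.\tag{10}$$
Once $\|\theta\|_\infty\le\theta_*$, the maximum principle shows that Lemma 5 applies at all later times, with $m=\lambda(0)$ and $K=8$. Whatever the velocity, Lemma 2 gives
$$\|\theta(t)\|_\infty\le C_n(\kappa_*t)^{-n/4}\|\theta_0\|.\tag{11}$$
The task is to control the energy in the meantime.

**Part (a), $\phi_0$ continuous.** Suppose $\psi+1\in C_c^\infty(\Omega)$ and $\|\phi-\psi\|_\infty\le\eta$. Lemma 1, applied to $\phi-\psi$, gives
$$\|\nabla\phi\|_4^2\le C_\Omega\eta Y+C_\psi .\tag{12}$$
Choose $\eta\in(0,1]$ with $C_\Omega\eta\max_I|\lambda-1|\le\sqrt{\gamma\nu_*}$. Then choose $\psi$ with $\|\phi_0-\psi\|_\infty<\eta/2$.

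As long as $\|\phi-\psi\|_\infty\le\eta$, Lemma 5 applies with $m=1$, so $\|u\|\le C$. By (7),
$$\|\phi(t)-\psi\|_\infty\le\eta/2+Ct^{1-n/4}.$$
By continuity in time, (9) holds up to a time $T_0$ independent of $j$, $\kappa$ and $\theta_0$.

**Part (a), $n=2$.** Ladyzhenskaya's inequality shows that (12) also holds if $\|\nabla(\phi-\psi)\|\le\eta$. Choose $\eta$ as before. Choose $v\in V_{j_0}$, for some $j_0$, and $\psi$ so that
$$y:=\|u-v\|^2+\|\nabla(\phi-\psi)\|^2$$
satisfies $y(0)<\eta^2/2$ for all large $j$. We have
$$y=2E_1-2(u,v)+2(\phi+1,\Delta\psi)+\text{const}.$$
While $y\le\eta^2$, inequality (9) holds with $m=1$, and the equations give
$$\big|\tfrac d{dt}(u,v)\big|+\big|\tfrac d{dt}(\phi,\Delta\psi)\big|\le C(1+X+Y).$$
Therefore $y'\le C$. Again (9) holds up to a time $T_0$ independent of $j$, $\kappa$ and $\theta_0$.

In both cases Lemma 4 gives a solution on $[0,T_0]$. By (11), there is a global one if $C_n(\kappa_*T_0)^{-n/4}\|\theta_0\|\le\theta_*$. This proves (a).

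**Part (b).** Choose $\eta>0$ with $8\eta\max_I|\lambda'|\le\sqrt{\lambda_*\gamma\nu_*}$. Choose $\chi_0\in C_c^\infty(\Omega)$ with values in $I$ and $\|\theta_0-\chi_0\|_\infty<\eta/2$. Using the Dirichlet heat semigroup, put
$$\chi=e^{kt\Delta}\chi_0,\qquad m=\lambda(\chi)\ge\lambda_*.$$
Then $|\nabla\chi|+|\nabla m|\le C$ and $|m_t|\le Ck$, with $C$ independent of $k$.

While $\|\theta-\chi\|_\infty\le\eta$, the right side of (8) is at most
$$\sqrt{\lambda_*\gamma\nu_*}\,XY+CX+CkE_m+C(1+\|u\|+\|\nabla\phi\|)(1+Y).$$
Here we used $\int|u||\nabla\phi|^2\le\|u\|(8Y+C)$. Consequently
$$E_m'+c(X^2+Y^2)\le C(1+k)(1+E_m),\qquad\|u(t)\|\le CMe^{C(1+k)t}.$$
The difference $\theta-\chi$ solves the equation of Lemma 2 with source $-u\cdot\nabla\chi$. Thus
$$\|\theta(t)-\chi(t)\|_\infty\le\eta/2+CMk^{-n/4}t^{1-n/4}e^{C(1+k)t}.\tag{13}$$
The energy bounds therefore hold up to any time $T_0$ at which the last term is less than $\eta/2$. This gives local existence, with $T_0$ depending on $(u_0,\phi_0)$ only through $M$.

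*Large $k$.* Choose $s>0$ with $C_ns^{-n/4}\|\theta_0\|\le\theta_*$. For $k\ge1$ and $t\le s/k$, the last term of (13) is at most $C_sM/k$. If $k\ge CM$ with $C$ large, we may take $T_0=s/k$. By (11), $\|\theta(T_0)\|_\infty\le\theta_*$, so the bounds are global.

*Small $\|\phi_0+1\|$.* The function $\varphi=\phi+1\ge0$ satisfies $D_t\varphi-\gamma\Delta\varphi\le C\varphi$. By comparison and Lemma 2,
$$\|\varphi(T_0)\|_\infty\le Ce^{CT_0}T_0^{-n/4}\|\phi_0+1\|.$$
Choose $\eta'\in(0,1]$ with $4\eta'\max_I|\lambda-1|\le\sqrt{\gamma\nu_*}$. If $\|\phi_0+1\|$ is small enough, then $\varphi(T_0)\le\eta'$. This bound persists, because $F'\ge0$ on $[-1,0]$. By Lemma 1, Lemma 5 applies for $t\ge T_0$ with $m=1$ and $K=4\eta'$. ∎

## 5. Proof of Theorem 3

We first find a drift that cools the fluid quickly. We then correct it to a solution of (1) by perturbations that barely change $\phi$ and $\theta$ in $H^1$.

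The cooling step uses the principle that mixing enhances dissipation; compare [8]. The correction is a version of the convex integration of Buckmaster and Vicol [9], using the intermittent jets of [10]. Prescribed initial data for such constructions were treated in [11]. We prove everything needed here.

### 5.1 Fast cooling

**Lemma 6.** Given $f\in L^2$ and $T,\epsilon>0$, there is a drift $v\in C_c^\infty(\Omega\times(0,T))$ such that the Dirichlet solution of $\theta_t+v\cdot\nabla\theta=k\Delta\theta$, $\theta(0)=f$, satisfies $\|\theta(T)\|<\epsilon$.

*Proof.* Let $\mathcal A$ be the weak $L^2$ closure of the functions $f\circ\Psi$, where $\Psi$ ranges over the flow maps of smooth, compactly supported, time-dependent drifts. This set is weakly compact and invariant under composition with such maps. Let $f_*\in\mathcal A$ have least norm.

Take a ball $B\Subset\Omega$ with centre $x_0$ and a unit vector $e$. Consider the drift $\omega(|x-x_0|)\,e\times(x-x_0)$, where $\omega$ is a radial bump supported in $\overline B$ whose radial derivative is negative in $B\setminus\{x_0\}$. Let $\Psi_s$ be its flow. Expand $f_*$ in the angle around the axis and apply the Riemann–Lebesgue lemma. As $s\to\infty$, $f_*\circ\Psi_s$ converges weakly to the angular average of $f_*$ in $B$, and it equals $f_*$ outside $B$.

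By minimality, $f_*$ equals this average. Since $B$ and $e$ are arbitrary, $f_*$ is constant. Hence the mean $\bar f$ of $f$ belongs to $\mathcal A$.

Now run a flow producing $\Psi^{-1}$ in a very short time, and then switch the drift off. At time $s$ the solution is arbitrarily close to $e^{ks\Delta}(f\circ\Psi)$. This is immediate for $f\in C_c^\infty$, and follows in general by $L^2$ contraction. Since $e^{ks\Delta}$ is compact, we can come arbitrarily close to $\bar f\,e^{ks\Delta}1$.

Let $\rho_s\in(0,1)$ be the mean of $e^{ks\Delta}1$. Repeating the procedure $J$ times with $s=T/J$, we come arbitrarily close to $\rho_s^{J-1}\bar f\,e^{ks\Delta}1$. Since $1\notin H_0^1$, the spectral theorem gives $(1-\rho_s)/s\to\infty$ as $s\to0$. Thus $\rho_s^{J-1}\to0$ as $J\to\infty$. ∎

### 5.2 Jets

From now on the time interval is $[0,\tau]$, and $p=32/31$. The symbol $\equiv$ denotes equality of distributions in $\Omega\times(0,\tau)$ modulo spatial gradients.

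For a vector field $f\in L^1(\Omega)$, extended by zero, let $\mathcal Rf=2D\Delta^{-1}f$, where $\Delta^{-1}$ is the Newtonian potential. Then $\mathcal Rf$ is symmetric and $\operatorname{div}\mathcal Rf\equiv f$. The kernel of $\mathcal R$ is locally integrable, so $\mathcal R$ is bounded on $L^1(\Omega)$. Each $\mathcal R\partial_i$ is bounded on $L^p(\mathbb R^3)$.

**Lemma 7.** Let $\alpha\in C_c^\infty(\Omega\times(0,\tau])$ and $|e|=1$. There are smooth drifts $w_N$, supported in a fixed compact subset of $\Omega\times(0,\tau]$, such that uniformly in $t$
$$\|w_N\|_p\le CN^{-15/2},\quad\|\nabla w_N\|_p\le CN^{-1/2},\quad\|\nabla w_N\|\le CN^7,\quad\|w_N\|\to\|\alpha\|.\tag{14}$$
Moreover,
$$\partial_tw_N+\operatorname{div}(w_N\otimes w_N)\equiv\operatorname{div}(\alpha^2e\otimes e+r_N),$$
where $r_N$ is symmetric, $r_N(0)=0$, and $r_N\to0$ in $CL^1$.

*Proof.* Choose coordinates $x=(x_1,x')$ with $e=e_1$. Fix $\xi\in C_c^\infty(\mathbb R^3)$ with $\|\partial_2\xi\|_{L^2(\mathbb R^3)}=1$. Define
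$$A=N\sum_{y\in N^{-1}\mathbb Z^3}\xi\big(N^5(x_1-y_1-N^9t),\,N^7(x'-y')\big),\qquad W=\partial_2A.$$
For large $N$ the summands have disjoint supports. Their total measure in $\Omega$ is $O(N^{-16})$. We have
$$|A|\le CN,\quad|\partial_1A|\le CN^6,\quad|W|\le CN^8,\quad|\partial_tA|+|\nabla W|\le CN^{15}.\tag{15}$$
The function $W^2$ is $N^{-1}$-periodic with mean $1$. Subtracting a constant on each period cell gives
$$\Big|\int(W^2-1)\beta\Big|\le CN^{-1}\|\beta\|_{C^1},\qquad\beta\in C_c^1(\Omega).\tag{16}$$

Take $\chi\in C_c^\infty(\Omega)$ equal to $1$ near the spatial support of $\alpha$. For fields $f$ supported in the spatial support of $\alpha$, put
$$Qf=\operatorname{curl}\big(\chi\operatorname{curl}(-\Delta)^{-1}f\big)=f-\nabla\Delta^{-1}\operatorname{div}f+Lf.$$
The remainder $Lf=\operatorname{curl}((\chi-1)\operatorname{curl}(-\Delta)^{-1}f)$ is given by a smooth kernel. The operator $Q$ is bounded in $L^r$ and $W^{1,r}$ for $1<r<\infty$. Set
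$$f=(\alpha W+N^{-9}\alpha^2W^2)e,\qquad w_N=Qf.$$

Since $16/p=31/2$, the first three bounds in (14) follow from (15) and the measure of the support. Next, $\alpha W=\partial_2(\alpha A)-A\partial_2\alpha$, so
$$\|\nabla\Delta^{-1}\partial_1(\alpha W)\|\le C(\|\partial_1(\alpha A)\|+\|A\|)\le CN^{-2}.$$
Also $\|N^{-9}W^2\|\le CN^{-1}$ and $\|L(\alpha We)\|\le C\|W\|_1\le CN^{-8}$. Hence
$$\|w_N-\alpha We\|\le CN^{-1}.\tag{17}$$
With (16), this gives $\|w_N\|\to\|\alpha\|$.

Since $\partial_tW=-N^9\partial_1W$, we have
$$\partial_tf+\partial_1(\alpha^2W^2)e=(\partial_1\alpha^2+G)e,\tag{18}$$
where
$$G=\partial_2\partial_t(\alpha A)-\partial_t(A\partial_2\alpha)+(W^2-1)\partial_1\alpha^2+N^{-9}W^2\partial_t\alpha^2.$$
The required equation thus holds with
$$r_N=w_N\otimes w_N-\alpha^2W^2e\otimes e+\mathcal R(Ge)+\mathcal RL\partial_tf.$$

The difference of the first two terms tends to zero in $CL^1$ by (17). In $\mathcal R(Ge)$, the first two terms of $G$ contribute $O(N^{-1/2})$, because $\|A\|_p+\|\partial_tA\|_p\le CN^{-1/2}$. The fourth contributes $O(N^{-9})$. The third term of $G$ is bounded in $L^1$. Approximating the kernel of $\mathcal R$ in $L^1_{\rm loc}$ by smooth kernels and using (16), we see that its contribution also tends to zero in $CL^1$.

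Finally, substitute (18) into $L\partial_tf$ and move the outer spatial derivatives onto the smooth kernel. The same bounds and (16) show that $L\partial_tf\to0$ uniformly. ∎

### 5.3 Stability of the capillary stress

Call $u$ *admissible* if $u\in CH\cap L^2V$, $u(0)=u_0$, and $u$ is smooth on $\overline\Omega\times(0,\tau]$. Let $\phi[u],\theta[u]$ be given by Lemma 3. They are smooth for $t>0$. By weak continuity and the estimate of Lemma 3, they are also continuous in $H^1$ at $t=0$. Hence the associated stress $S[u]$ belongs to $CL^1$.

**Lemma 8.** Let $u$ be admissible and $w_N$ as in Lemma 7. Then $\phi[u+w_N]\to\phi[u]$ and $\theta[u+w_N]\to\theta[u]$ in $CH^1$, and $S[u+w_N]\to S[u]$ in $CL^1$.

*Proof.* Choose $t_0>0$ such that all $w_N$ vanish for $t\le t_0$. Let $\phi=\phi[u]$ and $z=\phi[u+w_N]-\phi$. Then $z=0$ on $[0,t_0]$, $|z|\le2$, and
$$z_t+(u+w_N)\cdot\nabla z-\gamma\Delta z=-w_N\cdot\nabla\phi-\gamma(F'(\phi+z)-F'(\phi)).$$
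On $[t_0,\tau]$, both $\nabla u$ and $\nabla\phi$ are bounded. By Lemma 2,
$$\|z(t)\|\le C\int_{t_0}^t(t-s)^{-3/4}\|w_N(s)\|_1\,ds+C\int_{t_0}^t\|z\|.$$
Hence $\|z\|\le CN^{-15/2}$.

Put $y=\|\nabla z\|^2$. By (5), Lemma 1 and (14),
$$y'+\gamma\|\Delta z\|^2\le CN^{14}.$$
Since $y\le\|z\|\|\Delta z\|$, it follows that $y'+cN^{15}y^2\le CN^{14}$. As $y(t_0)=0$, we conclude that $y\le CN^{-1/2}$.

The proof for $\theta$ is the same, and convergence of the stress follows. ∎

### 5.4 The iteration

A *subsolution* is a pair $(u,R)$ with $u$ admissible, $R\in CL^1$ symmetric, $R(0)=0$, and
$$u_t+\operatorname{div}(u\otimes u-2\nu Du+S[u]+R)\equiv\theta[u]g.$$

**Lemma 9.** Given a subsolution $(u,R)$ and $\epsilon>0$, there is a subsolution $(u',R')$ such that
$$\|u'-u\|_{CL^2}^2\le5\|R\|_{CL^1}+\epsilon$$
and
$$\|R'\|_{CL^1}+\|u'-u\|_{CW^{1,p}}+\|\phi[u']-\phi[u]\|_{CH^1}+\|\theta[u']-\theta[u]\|_{CH^1}\le\epsilon.$$

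*Proof.* For $w=w_N$ from Lemma 7, $u+w$ is a subsolution with stress
$$R-\alpha^2e\otimes e-r_N-u\otimes w-w\otimes u+2\nu Dw-(S[u+w]-S[u])+\mathcal R\big((\theta[u+w]-\theta[u])g\big).$$
By Lemmas 7 and 8, this tends to $R-\alpha^2e\otimes e$ in $CL^1$.

The matrix $\Sigma=R+|R|\,\mathrm{Id}$ is positive semidefinite, $\Sigma(0)=0$, and $\operatorname{tr}\Sigma\le5|R|$. It can be approximated in $CL^1$ by finite sums $\sum_i\alpha_i^2e_i\otimes e_i$, with $\alpha_i,e_i$ as in Lemma 7. To see this, cut off and mollify $\Sigma$. Then freeze it on the pieces of a fine partition of unity of the form $\sum\chi_l^2=1$, and diagonalize each frozen matrix.

Add the corresponding jets one at a time, choosing each $N$ large after the preceding jets have been fixed. Each new jet tends to zero in $CL^1$, so it is asymptotically orthogonal to the earlier ones. Therefore $\|u'-u\|^2$ is uniformly close to $\sum_i\|\alpha_i\|^2$, and hence to $\int\operatorname{tr}\Sigma$.

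The resulting stress is close to $R-\Sigma=-|R|\,\mathrm{Id}$. Adding $|R|\,\mathrm{Id}$ changes the equation only by a gradient and gives $R'$. The remaining estimates follow from Lemmas 7 and 8. ∎

**The initial subsolution.** Let
$$B_0=u_0\otimes u_0+\lambda(\theta_0)\nabla\phi_0\otimes\nabla\phi_0-\mathcal R(\theta_0g)\in L^1(\Omega).$$
Let $B(t)$ be its mollification at scale $t^{1/6}$. Then $B(t)\to B_0$ in $L^1$ as $t\to0$, and $\|B(t)\|^2\le Ct^{-1/2}$. The solution of the Stokes problem
$$\bar u_t-\nu\Delta\bar u+\nabla\bar\pi=-\operatorname{div}B,\qquad\bar u(0)=u_0,$$
is therefore admissible.

Choose $\epsilon>0$ with $2\epsilon\,C_3(k\tau/2)^{-3/4}\le\theta_*$, where $C_3$ is the constant in (6) and $\theta_*$ is from (10). Multiply $\bar u$ by a smooth time cutoff that equals $1$ near $0$ and vanishes for $t\ge\tau/4$. Then add the drift of Lemma 6 on $(\tau/4,\tau/2)$. This gives an admissible $u^0$ with $\|\theta[u^0](\tau/2)\|<\epsilon$.

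The field $f=u^0_t-\nu\Delta u^0+\nabla\bar\pi+\operatorname{div}B$ is smooth and vanishes for small $t$. Thus $(u^0,R^0)$ is a subsolution, where
$$R^0=B-u^0\otimes u^0-S[u^0]+\mathcal R(\theta[u^0]g-f).$$

**Conclusion.** Apply Lemma 9 repeatedly with errors $4^{-q}\epsilon$, $q\ge1$. Then $u^q$ converges in $CH$, $u^q-u^0$ converges in $CW_0^{1,p}$, the scalars converge in $CH^1$, and $R^q\to0$ in $CL^1$. The limit solves (1)–(3) on $[0,\tau]$ and has the stated regularity.

For every $q$ we have $\|\theta[u^q](\tau/2)\|\le2\epsilon$. Lemma 2 gives $\|\theta[u^q](\tau)\|_\infty\le\theta_*$, and this bound passes to the limit. By (10), Theorem 1(a) applies to the state at time $\tau$, with $m=\lambda(0)$ and the interval $I\cap[-\theta_*,\theta_*]$. It continues the solution as a global weak solution. ∎

## 6. Proof of Theorem 4

In case (G), let $(v_j,\phi_j,\theta_j)$ be the convergent Galerkin sequence. In case (L), choose smooth drifts $v_j\to u$ in $L^2V$ that are bounded in $L^\infty H$, and let $\phi_j$ be as in Lemma 3.

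In both cases $v_j$ is bounded in $L^\infty H\cap L^2V$, $\phi_j\to\phi$ in $CL^2$, and $\phi_j(0)\to\Phi(0)$ uniformly. Note that $\Phi$ is continuous on $\overline\Omega\times[0,T]$.

Let $[0,t_1]$ be the maximal interval on which the two solutions agree, and suppose $t_1<T$.

**Step 1.** *For every $\eta>0$ there is $t_2>t_1$ such that $\|\phi_j-\Phi\|_\infty\le\eta$ on $[0,t_2]$ for all large $j$.*

Fix $t_*\in[0,t_1]$. Choose $\psi$, with $\psi+1\in C_c^\infty(\Omega)$, and $r>0$ such that $\|\Phi(t)-\psi\|_\infty\le\eta/4$ for $|t-t_*|\le2r$. Decrease $r$ until the right side of (7) is at most $\eta/4$ for all $j$ whenever $t-s\le3r$.

Put $s=\max(0,t_*-2r)$, and let $P_j$ be the solution operator with drift $v_j$. For $t\in[0,T]$ with $|t-t_*|<r$, (7) gives
$$\|\phi_j(t)-\Phi(t)\|_\infty\le\|P_j(t,s)(\phi_j(s)-\Phi(s))\|_\infty+\tfrac34\eta.$$
The first term on the right tends to zero uniformly in $t$. If $s=0$, this follows from uniform convergence of the data. If $s>0$, it follows from (6), since $t-s\ge r$ and $\phi_j(s)\to\Phi(s)$ in $L^2$. A finite cover of $[0,t_1]$ proves the claim.

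**Step 2.** Write $w=u-U$, $z=\phi-\Phi$ and $\sigma=\theta-\Theta$. We derive three inequalities on $[0,t_2]$, where $\|z\|_\infty\le\eta$, and justify them in Step 3. Put $q=C(1+\|\nabla\Phi\|_\infty^4)$. It is integrable in time by Agmon's inequality. Neither $q$ nor the constants below depend on $\eta$.

The function $z$ solves
$$z_t+u\cdot\nabla z-\gamma\Delta z=-w\cdot\nabla\Phi-\gamma(F'(\phi)-F'(\Phi)).$$
Apply (5) with $\|\nabla u\|\le\|\nabla w\|+\|\nabla U\|$. For the first summand use $\|\nabla z\|_4^2\le C\eta\|\Delta z\|$. For the second use $\|\nabla z\|_4^2\le C\|\nabla z\|^{1/2}\|\Delta z\|^{3/2}$. This gives
$$\tfrac d{dt}\|\nabla z\|^2+\gamma\|\Delta z\|^2\le C\eta^2\|\nabla w\|^2+q(\|w\|^2+\|\nabla z\|^2).\tag{19}$$

Let $\tilde S$ be the capillary stress of the strong solution. The relative kinetic energy inequality is
$$\tfrac12\tfrac d{dt}\|w\|^2+\nu\|\nabla w\|^2\le-(w\cdot\nabla U,w)+(S-\tilde S,\nabla w)+(\sigma g,w).\tag{20}$$
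We have $|(w\cdot\nabla U,w)|\le C\|w\|^{1/2}\|\nabla w\|^{3/2}$ and
$$\|S-\tilde S\|\le C\big(\eta\|\Delta z\|+\|\nabla\Phi\|_\infty\|\nabla z\|+\|\nabla\Phi\|_\infty^2\|\sigma\|\big).$$
With $y=\|w\|^2+\|\nabla z\|^2+\|\sigma\|^2$, it follows that
$$\tfrac d{dt}\|w\|^2+\nu\|\nabla w\|^2\le C\eta^2\|\Delta z\|^2+qy.\tag{21}$$

Finally, $\frac12\frac d{dt}\|\sigma\|^2+\kappa\|\nabla\sigma\|^2=\int\Theta\,w\cdot\nabla\sigma$, so
$$\tfrac d{dt}\|\sigma\|^2\le C\|w\|^2.\tag{22}$$

**Step 3.** We use these inequalities integrated from time $0$.

In case (L), (19) holds for $(v_j-U,\phi_j-\Phi)$. It passes to the limit by lower semicontinuity on the left. On the right, we use strong convergence of $v_j$ and $\phi_j$ in $L^2H^1$, together with their bounds in $L^\infty L^2$ and $L^\infty H^1$ respectively.

Inequality (20) follows by Serrin's classical argument [12]: add Leray's inequality to the energy equality for $U$, and subtract the two cross-tested equations. This applies because $S\in L^2L^2$. The computation for (22) is valid because $\sigma$ is bounded, $\sigma\in L^2H_0^1$ and $\sigma_t\in L^2H^{-1}$.

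In case (G), apply Step 2 to the differences between $(v_j,\phi_j,\theta_j)$ and the strong solution. The initial values of $y$ tend to zero. The only additional term is in (20). It is the residual of the momentum equation paired with $U-\Pi_jU$.

The time derivative $\partial_tv_j$ is orthogonal to $U-\Pi_jU$. The tensors $v_j\otimes v_j$, $\nabla v_j$ and $S_j$ are bounded in $L^2L^{3/2}$, and $\theta_j$ is bounded. Since $\Pi_jU\to U$ in $L^2H^2$, the additional term tends to zero in $L^1(0,T)$.

Now fix $\eta$ with $C\eta^2\le\min(\nu,\gamma)$, and add (19), (21) and (22). We obtain
$$y(t)\le\epsilon_j+C\int_0^tq\,y\qquad\text{for a.e. }t\le t_2,$$
where $\epsilon_j=0$ in case (L) and $\epsilon_j\to0$ in case (G). By Gronwall's lemma and weak continuity, the two solutions agree on $[0,t_2]$. This contradicts the choice of $t_1$. ∎
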